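\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{result}{Result}
\renewcommand{\theresult}{\Alph{result}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\Aut}{\mathrm{Aut}}

\begin{document}

\title{Hodge integrals on stable modular compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

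\begin{abstract}
We compare Hodge classes on the moduli space of stable curves with those on an arbitrary stable modular compactification in the sense of Smyth. This extends the pseudostable comparison formula of Cavalieri, Gallegos, Ross, Van Over, and Wise from cusps to all smoothable curve singularities. The comparison is a sum over bipartite graphs with universal vertex terms, whose integrals are sums over numerical semigroups. We evaluate these sums for singularities of genus one, for unibranch singularities of genus at most three, and for all singularities when at most three lambda classes are present. We also prove that, in contrast with the pseudostable case, the comparison cannot always be made in the tautological ring.
\end{abstract}

\maketitle

\section{Introduction}

The moduli space $\M_{g,n}$ of stable curves is one of many compactifications of $\cM_{g,n}$ by singular curves. Smyth \cite{Smyth} classified those in which every rational component of the normalization has at least three distinguished points. These \emph{stable modular compactifications} $\M_{g,n}(\cZ)$ are indexed by extremal assignments $\cZ$, which specify the components of a stable curve that are to be replaced by singularities. Every smoothable curve singularity occurs in one of them. Each carries a Hodge bundle $\bE$, and therefore has its own Hodge integrals.

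Replacing elliptic tails by cusps gives the moduli space of pseudostable curves, which receives a morphism $\mathcal T$ from $\M_{g,n}$. Cavalieri, Gallegos, Ross, Van Over, and Wise \cite{CGRVW} computed all pseudostable Hodge integrals by proving that
\begin{equation}\label{eq:ps}
\mathcal T^*(\lambda_j)=\sum_{i=0}^j\frac1{i!}\cG^i_*\big(p_0^*(\lambda_{j-i})\big),
\end{equation}
where $\cG^i$ attaches $i$ elliptic tails and $p_0$ is the projection to $\M_{g-i,n+i}$. In general, $\M_{g,n}(\cZ)$ is singular and the birational map from $\M_{g,n}$ is not a morphism. \emph{The goal of this paper is to prove a comparison formula for every stable modular compactification and every polynomial in the $\lambda$ classes.}

\subsection{Statement of results}

Fix a series $f(x)=1+f_1x+f_2x^2+\cdots$, and let $f(\bE)$ be the product of $f$ over the Chern roots of $\bE$. When the $f_j$ are indeterminates, the coefficients of $f(\bE)$ span all polynomials in the $\lambda$ classes. Choose any resolution
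\[
\M_{g,n}\stackrel{\rho}{\longleftarrow}\widetilde\cM\stackrel{\tau}{\longrightarrow}\M_{g,n}(\cZ)
\]
of the birational map. The operator $\rho_*\tau^*$ takes the place of $\mathcal T^*$.

Let $\mathsf G(\cZ)$ be the set of stable graphs $\Gamma$ of type $(g,n)$ in which every edge joins a vertex in $\cZ(\Gamma)$ to a vertex outside $\cZ(\Gamma)$, and let $\cG^\Gamma$ be the gluing map. A vertex $v$ has \emph{type} $(h,m,k)$ if it has genus $h$, $m$ edges, and $k$ markings. We write $\psi_{\star v}$ for the $m$-tuple of $\psi$ classes at the far ends of its edges.

\begin{result}[Theorem~\ref{thm:main}]\label{res:A}
There are classes $R_{h,m,k}(z_1,\dots,z_m)$ on $\M_{h,m+k}$, defined in \eqref{eq:R} and independent of $g$, $n$, and $\cZ$, such that for every extremal assignment $\cZ$,
\[
\rho_*\tau^*f(\bE)=\sum_{\Gamma\in\mathsf G(\cZ)}\frac1{|\Aut\,\Gamma|}\,\cG^\Gamma_*\bigg(\prod_{w\notin\cZ(\Gamma)}f(\bE_w)\prod_{v\in\cZ(\Gamma)}R_v(-\psi_{\star v})\bigg)
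\]
in $A^*(\M_{g,n})$. Here $R_v=R_{h,m,k}$ if $v$ has type $(h,m,k)$.
\end{result}

For elliptic tails and $f=1+x$, the vertex term is $1$ and we recover \eqref{eq:ps}. To compute Hodge integrals, one needs only the integrals of the vertex terms. Recall that a numerical semigroup is a cofinite submonoid $S\subseteq\mathbb N$, and that its genus is the size of its set of gaps $G(S)=\mathbb N\setminus S$. Let $[\ \cdot\ ]_+$ discard every monomial of a Laurent polynomial in which some $z_i$ has a negative exponent.

\begin{result}[Theorem~\ref{thm:integrals}]
Hodge integrals on $\M_{g,n}(\cZ)$ are sums over $\mathsf G(\cZ)$ of products of ordinary Hodge integrals. An assigned vertex of type $(h,m,k)$ contributes zero if $h=0$, and otherwise contributes
\[
r_{h,m,k}(z)=\bigg[\Big(\frac1{z_1}+\dots+\frac1{z_m}\Big)^k\sum_{\bS}\epsilon_\bS(z)\prod_{i=1}^m\prod_{a\in G(S_i)}f(az_i)\bigg]_+.
\]
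The sum is over tuples $\bS=(S_1,\dots,S_m)$ of numerical semigroups of total genus $h$, and $\epsilon_\bS$ is an equivariant multiplicity attached to the corresponding monomial curve.
\end{result}

Thus, each type of singularity enters through finitely many rational functions, none of which depends on $f$. We evaluate $r_{h,m,k}$ for arbitrary $f$ when $h=1$, and when $m=1$ and $h\leq3$ (Propositions~\ref{prop:genusone} and~\ref{prop:table}). With at most three $\lambda$ classes, we can evaluate every vertex. Write $\Lambda^\vee(u)=\sum_j(-1)^j\lambda_ju^{g-j}$.

\begin{result}[Proposition~\ref{prop:linear} and Theorem~\ref{thm:cubic}]
For every $\cZ$, linear Hodge integrals on $\M_{g,n}(\cZ)$ equal the stable ones, quadratic Hodge integrals equal either the stable or the pseudostable ones, and the vertex terms of cubic Hodge integrals have a closed form. For example, if $\cZ$ assigns all unmarked components and $n\geq3$, then
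\begin{multline}\label{eq:GV}
\sum_{g\geq0}\big(2\sin\tfrac t2\big)^{2g-2+n}\int_{\M_{g,n}(\cZ)}\frac{\Lambda^\vee(u_1)\Lambda^\vee(u_2)\Lambda^\vee(u_3)}{\prod_i(1-w_i\psi_i)}\\
=\Big(\frac{t/2}{\sin(t/2)}\Big)^{(u_1+u_2+u_3)\sum_iw_i}\sum_{g\geq0}t^{2g-2+n}\int_{\M_{g,n}}\frac{\Lambda^\vee(u_1)\Lambda^\vee(u_2)\Lambda^\vee(u_3)}{\prod_i(1-w_i\psi_i)}.
\end{multline}
\end{result}

In view of \eqref{eq:ps}, it is natural to ask for a version of Result~\ref{res:A} written entirely in tautological classes. No such version exists.

\begin{result}[Theorem~\ref{thm:nontaut}]
Let $\cZ$ assign all unmarked tails. For all sufficiently large $n$, there is a monomial $F$ in the $\lambda$ classes such that $\rho_*\tau^*F\in A^*(\M_{12,n})$ is not tautological.
\end{result}

\subsection{Context, motivation, and future work}

The closest earlier results are those of \cite{CGRVW} and of Cavalieri and Williams \cite{CW}, who found the pseudostable form of Mumford's relation and a closed comparison for quadratic integrals. Both papers concern cusps only. Our comparison of Hodge bundles starts from the Leray sequence used in \cite{CGRVW}, but the Grothendieck--Riemann--Roch computation of that paper is replaced by a degeneration to a local model. Comparisons of $\psi$ classes for colliding markings appear in \cite{AG,BC}.

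Several other ideas are borrowed. Blow-ups of Fitting ideals are used to define reduced Gromov--Witten invariants in \cite{CMMP}. Vertex terms that are polynomial parts of localization contributions are familiar from quasimap and Gromov--Witten/Hurwitz wall-crossing \cite{Zhou,NSS}. Torus actions on moduli of curves with tangent vectors go back to Pinkham \cite{Pinkham}; see also \cite{Polishchuk}, and \cite{LS} for the link between $\lambda$ classes and gap sequences. The series in \eqref{eq:GV} are those of the Gopakumar--Vafa transformation for threefolds \cite{Pandharipande,Nesterov}. This fits the proposal of \cite{CGRVW} that allowing worse singularities moves Gromov--Witten theory toward counts of embedded curves.

Two problems remain open. We do not know $\epsilon_\bS$ in closed form for general $\bS$. We also do not treat modular compactifications that are not stable in Smyth's sense.

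\section{Comparing $\psi$ and $\lambda$ classes}

This section proves Result~\ref{res:A}. After recalling Smyth's spaces, we compare their Hodge bundles with the usual one (Theorem~\ref{thm:bundles}), construct the vertex terms, and compare characteristic classes (Theorem~\ref{thm:main}).

We work over $\mathbb C$. Chow groups have rational coefficients, equivariant Chow groups are defined by finite-dimensional approximation \cite{EG1}, and identities are read one degree at a time. A \emph{modification} is a proper birational morphism of Deligne--Mumford stacks whose connected components are integral.

\subsection{Background on $\cZ$-stable curves}

An \emph{extremal assignment} chooses a set $\cZ(\Gamma)$ of vertices in each stable graph of type $(g,n)$, subject to three axioms:
\begin{enumerate}
\item $\cZ(\Gamma)$ omits at least one vertex;
\item $\cZ(\Gamma)$ is invariant under $\Aut\,\Gamma$;
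\item under a specialization of graphs, a vertex is assigned if and only if all vertices to which it specializes are assigned.
\end{enumerate}
Unmarked elliptic tails form an extremal assignment when $(g,n)\neq(2,0)$. For $n\geq1$, so do all unmarked components. Also for $n\geq1$, so do the components of \emph{unmarked tails}, that is, of subcurves separated from all markings by one node; here axiom (3) holds because the maximal unmarked tails are pairwise disjoint.

A singularity has \emph{type} $(h,m)$ if it has $m$ branches and $\delta$-invariant $h+m-1$, and we call $h$ its genus. A smoothable reduced pointed curve is \emph{$\cZ$-stable} if it is the image of a stable curve under a map with connected fibers that is an isomorphism off the assigned subcurve, and that sends each connected component of that subcurve, of genus $h$ and meeting its complement in $m$ nodes, to a singularity of type $(h,m)$. Smyth's theorem \cite{Smyth} states that the $\cZ$-stable curves form a proper open substack $\M_{g,n}(\cZ)$ of the stack of smoothable curves, and that these are exactly the stable modular compactifications.

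\subsection{$\psi$ and $\lambda$ classes}\label{sec:psi}

The Hodge bundle of a flat family $\pi:\cC\to X$ of reduced connected complete curves is $\bE=(R^1\pi_*\cO_\cC)^\vee$, and $\lambda_j=c_j(\bE)$. A marking on a $\cZ$-stable curve may be singular, so we use $\psi_i$ only for markings that never lie on an assigned component. By a \emph{Hodge integral} on $\M_{g,n}(\cZ)$, we mean the integral of a polynomial in the $\lambda$ classes and these $\psi$ classes.

Theorem~\ref{thm:bundles} will provide a resolution on which the two universal curves are isomorphic near such markings. Hence $\tau^*\psi_i=\rho^*\psi_i$, and for every polynomial $P$,
\begin{equation}\label{eq:projection}
\int_{\M_{g,n}(\cZ)}f(\bE)P(\psi)=\int_{\M_{g,n}}\rho_*\tau^*f(\bE)\cdot P(\psi).
\end{equation}
The class $\rho_*\tau^*f(\bE)$ is independent of the resolution, because any two resolutions are dominated by a third.

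\subsection{Comparing vector bundles}

Our induction requires more general families than the universal curve. A \emph{colored family} is a family $\pi:\cC\to X$ of connected nodal curves with smooth distinct markings, over a Noetherian Deligne--Mumford stack, in which the irreducible components of the geometric fibers are colored black or white so that:
\begin{enumerate}
\item[(C1)] every fiber has a white component;
\item[(C2)] under any specialization, a component is black if and only if all components of its limit are black;
\item[(C3)] the log dualizing sheaf $\omega^{\log}$ has positive degree on each black component.
\end{enumerate}
An extremal assignment colors the universal curve over $\M_{g,n}$, with the assigned components black. We write $Z_x\subset C_x$ for the black subcurve of a fiber. The \emph{boundary nodes} of a subcurve are the points where it meets its complement.

\begin{lemma}\label{lem:contraction}
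A colored family has a contraction $\phi:\cC\to\widehat\cC$ over $X$, with $\phi_*\cO=\cO$, that collapses the connected components of each $Z_x$ and is an isomorphism elsewhere. Let $\hat\pi:\widehat\cC\to X$ be the projection and set $Q=\hat\pi_*R^1\phi_*\cO$. There is an exact sequence
\begin{equation}\label{eq:leray}
0\longrightarrow R^1\hat\pi_*\cO\longrightarrow\bE^\vee\longrightarrow Q\longrightarrow0.
\end{equation}
The sheaf $Q$ commutes with arbitrary base change and depends only on an open neighborhood of the black locus. If $U$ is such a neighborhood and $\phi(U)$ is affine over $X$, then $Q=R^1(\pi|_U)_*\cO_U$.
\end{lemma}

\begin{proof}
Work \'etale locally near $x$. Choose a union $D$ of disjoint smooth sections meeting exactly the white components of $C_x$. By (C2), the same holds in nearby fibers. The maps $R^1\pi_*\cO((j-1)D)\to R^1\pi_*\cO(jD)$ are surjective, so they are isomorphisms for $j\gg0$. Then $\pi_*\cO(jD)\to\pi_*\cO_D(jD)$ is surjective, and $\cO(jD)$ is relatively globally generated. Stein factorization gives $\phi$.

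The space $\widehat\cC$ is the topological quotient of $\cC$ with the pushforward structure sheaf. Thus, the construction glues and $Q$ is local near the black locus. The Leray spectral sequence gives \eqref{eq:leray} and the last assertion. Taking $U=\cC\setminus D$, we get $Q=\varinjlim R^1\pi_*\cO(jD)$, which commutes with base change.
\end{proof}

The family $\widehat\cC$ need not be flat, but this is repaired by a blow-up.

\begin{theorem}\label{thm:bundles}
Suppose that $X$ is smooth and that its generic fibers have no black components. Let $\rho:\widetilde X\to X$ be a modification on which the zeroth Fitting ideal of $Q$ becomes invertible.
\begin{enumerate}
\item[(i)] There is a vector bundle $\widehat\bE$ on $\widetilde X$ and an exact sequence
\[
0\longrightarrow\widehat\bE^\vee\longrightarrow\rho^*\bE^\vee\longrightarrow\rho^*Q\longrightarrow0.
\]
\item[(ii)] The contraction of $\rho^*\cC$ is a flat family of reduced curves with Hodge bundle $\widehat\bE$. A connected component of $Z_x$ of genus $h$ with $m$ boundary nodes maps to a singularity of type $(h,m)$.
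\end{enumerate}
In particular, for $X=\M_{g,n}$ colored by $\cZ$, there is a morphism $\tau:\widetilde X\to\M_{g,n}(\cZ)$ with $\tau^*\bE=\widehat\bE$.
\end{theorem}

\begin{proof}
Part (i) is Lipman's observation \cite{Lipman}. Locally, write generators of the kernel as the columns of a matrix. One maximal minor is nonzero and divides all the others, so by Cramer's rule its columns are a basis of the kernel.

For (ii), work locally on $\widetilde X$ and choose $D$ as above. The complement of $D$ in the contraction is the spectrum of $\mathcal A=\pi_*\cO_{\cC\setminus D}$. There is an exact sequence
\[
0\longrightarrow\cO\longrightarrow\mathcal A\longrightarrow\mathcal P\longrightarrow\widehat\bE^\vee\longrightarrow0,
\]
where $\mathcal P$ is the flat sheaf of principal parts along $D$. Since $\widehat\bE^\vee$ is locally free, $\mathcal A$ is flat and the sequence stays exact on fibers. An element of the fiber of $\mathcal A$ that vanishes on $C_x\setminus D$ has no principal part, so it is a constant, and hence zero. The fiber of $\mathcal A$ therefore embeds in $\cO(C_x\setminus D)$ and is reduced. The Hodge bundle is identified by \eqref{eq:leray}.

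The image of a connected component $Z_j$ of $Z_x$ has $m$ branches. \'Etale locally, $Q$ is the direct sum of the sheaves $Q_j$ belonging to the colorings in which only $Z_j$ is black. The Fitting ideal of each $Q_j$ is a factor of an invertible ideal, so it is invertible. We may thus assume that $Z_x=Z_j$. If $W$ is its complement, flatness gives $\chi(\cO_W)-\delta=\chi(\cO_W)+1-h-m$, as required.
\end{proof}

Define
\[
\hat f_X=\rho_*f(\widehat\bE)\in A^*(X).
\]
The sequence in (i) stays exact on any further modification, so $\hat f_X$ is independent of $\rho$. Unless we say otherwise, $\widetilde X$ denotes the blow-up of the Fitting ideal. This choice shows that $\hat f_X$ commutes with flat pullback. Note also that $f(\widehat\bE)/f(\rho^*\bE)$ depends only on $\rho^*Q$, and is multiplicative in direct sums. Indeed, two resolutions $0\to K_i\to V_i\to\rho^*Q\to0$ by vector bundles have the same $K$-theory class, as one sees from the fiber product of $V_1$ and $V_2$ over $\rho^*Q$.

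\subsection{Versal families and vertex terms}

Given a fiber $C_x$ of a colored family, obtain $U_x\supset Z_x$ by deleting a smooth point of each white component, as well as all nodes and markings off $Z_x$. Deformations of the pointed nodal curve $U_x$ are unobstructed. Since its white components are affine, the local-to-global sequence shows that its space $\mathrm{Def}(U_x)$ of first-order deformations is an extension
\[
0\longrightarrow\bigoplus_vT_{[Z_v]}\M_v\longrightarrow\mathrm{Def}(U_x)\longrightarrow\bigoplus_eT_e\otimes T'_e\longrightarrow0.
\]
Here $Z_v$ runs over the connected components of $Z_x$, regarded as stable pointed curves with moduli spaces $\M_v$. The index $e$ runs over the boundary nodes, and $T_e$ and $T'_e$ are the tangent lines to the black and white branches.

We call a colored family \emph{versal} if $X$ is smooth of finite type and $T_xX\to\mathrm{Def}(U_x)$ is surjective for every $x$. In that case, the smoothing parameters of the nodes on $Z_x$ are part of a coordinate system, and the locus where the boundary nodes persist is smooth over $\prod\M_v$. In particular, generic fibers have no black components. The universal curve over $\M_{g,n}$ is versal for every $\cZ$.

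\begin{lemma}\label{lem:restriction}
If a colored family is versal over both $X$ and a smooth divisor $N\subset X$, then $\hat f_X|_N=\hat f_N$.
\end{lemma}

\begin{proof}
It suffices to show that $\widetilde X\times_XN=\widetilde N$, which can be checked over the completed local ring at $x\in N$. As $\mathrm{Def}(U_x)$ is finite-dimensional, the deformation functor of $U_x$ has a hull $H$ \cite{Schlessinger}, which is a power series ring. Let $Q_H$ be the inverse limit of the groups $H^1(\cO)$ of the versal deformations over the rings $H/\mathfrak m^j$. This is a finite $H$-module.

The family induces a map $H\to\widehat\cO_{X,x}$. By Lemma~\ref{lem:contraction} over Artinian bases, and base change for top cohomology, the completion of $Q$ is $Q_H\otimes_H\widehat\cO_{X,x}$. By versality, both $\widehat\cO_{X,x}$ and $\widehat\cO_{N,x}$ are formally smooth, hence flat, over $H$. Both blow-ups are therefore pulled back from the blow-up of the Fitting ideal of $Q_H$.
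\end{proof}

We now construct the local models. Let $m\geq1$ and $2h-2+m+k>0$. Let $T=\Gm^m$ have standard characters $\chi_i$, with first Chern classes $z_i$, and let $\cN=\cN_{h,m,k}$ be the total space of
\[
\bigoplus_{i=1}^m\mathbb L_i^\vee\otimes\chi_i\longrightarrow\M_{h,m+k},
\]
where $\mathbb L_i$ is the cotangent line at $p_i$. Write $t_i$ for the tautological section of the $i$th summand. Its zero locus has class $x_i=z_i-\psi_i$, and
\[
A_T^*(\cN)=A^*(\M_{h,m+k})[z_1,\dots,z_m]=A^*(\M_{h,m+k})[x_1,\dots,x_m].
\]

Pull back the universal curve to $\cN$ and, for each $i\leq m$, blow up the locus on the $i$th section where $t_i=0$. This moves $p_i$ onto a rational bubble when $t_i=0$, and the cotangent line along the new section is $\chi_i$. We call $p_1,\dots,p_m$ the \emph{framed points}. The stack $\cN$ parametrizes pointed nodal curves with a nonzero tangent vector at each framed point, in which every unstable component is rational with exactly one node and one framed point. (To recover the point of the total space, stabilize the curve and push the vectors forward.)

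Color a component white if it contains a framed point. The family is versal, because the $t_i$ are smoothing parameters for the new nodes. We define the vertex term by
\begin{equation}\label{eq:R}
R_{h,m,k}(z)=\bigg[\frac{\hat f_\cN}{(z_1-\psi_1)\cdots(z_m-\psi_m)}\bigg]_+,
\end{equation}
where $\hat f_\cN$ is taken equivariantly and the denominators are expanded in powers of $\psi_i/z_i$. Equivalently, if $\hat f_\cN$ is written as a polynomial in the $x_i$, then $x_1\cdots x_mR_{h,m,k}$ is the sum of its terms divisible by $x_1\cdots x_m$. If $h=0$, then $\hat f_\cN=1$ and $R_{0,m,k}=0$.

\subsection{Comparing Chern classes}

Consider a versal family. A \emph{selection} in $C_x$ is a possibly empty subcurve $A\subseteq Z_x$ such that every connected component of the complementary subcurve $A^c$ contains a white component. Let $\cG:X^{\mathrm{sel}}\to X$ parametrize points of $X$ with a selection, whose boundary nodes are required to persist in families. By (C2), \'etale locally near $x$, this is the disjoint union, over the selections $A$ in $C_x$, of the loci cut out by the smoothing parameters of the boundary nodes of $A$. So $\cG$ is finite, and by versality these loci are smooth of the expected codimension. Define
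\[
\Sigma_X=\cG_*\Big(f(\bE_{A^c})\prod_vR_v\Big).
\]
Here $v$ runs over the connected components of $A$, and the variables of $R_v$ are set equal to the first Chern classes of the tangent lines to $A^c$ at the boundary nodes of $v$. By the symmetry of $R_v$, no ordering of these nodes is needed. The local description shows that $\Sigma_X$ commutes with smooth pullback, and with the restriction in Lemma~\ref{lem:restriction}.

\begin{theorem}\label{thm:main}
For every versal colored family, $\hat f_X=\Sigma_X$. The same holds equivariantly if a torus acts on the family. For $X=\M_{g,n}$ colored by $\cZ$, this is the formula of Result~\ref{res:A}.
\end{theorem}

\begin{proof}
We first explain the last assertion. A selection in a stable curve determines a graph whose vertices are the connected components of $A$ and $A^c$. By axioms (2) and (3), this identifies $X^{\mathrm{sel}}$ with $\coprod_{\Gamma\in\mathsf G(\cZ)}[\M_\Gamma/\Aut\,\Gamma]$, where $\M_\Gamma$ is the domain of $\cG^\Gamma$. Moreover, $\hat f_X=\rho_*\tau^*f(\bE)$ by Theorem~\ref{thm:bundles}.

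Set $\gamma_X=\hat f_X-\Sigma_X$. We prove that $\gamma_X=0$ by induction on
\[
d(X)=\max_x\,\deg\big(\omega^{\log}|_{Z_x}\big).
\]
The approximations that define equivariant Chow groups carry versal families with the same value of $d$, so at each stage the equivariant statement follows from the ordinary one. If $d(X)=0$, nothing is black and both classes equal $f(\bE)$. Let $d>0$, and assume the theorem for smaller values.

\emph{Step 1: the local models.} Suppose that $\cN=\cN_{h,m,k}$ has $d(\cN)=2h-2+m+k=d$. By (C3), the maximum is attained only on the zero section. By induction and excision, $\gamma_\cN$ is therefore divisible by $x_1\cdots x_m$.

A component of $\cN^{\mathrm{sel}}$ is specified by the topological type of a subcurve $A$ of the underlying stable curve, such that every connected component of its complement in that curve contains one of $p_1,\dots,p_m$. On this component, $t_i=0$ if $p_i\in A$, and the other $t_i$ are unconstrained. The tangent line to the $i$th bubble at its node has class $z_i$. The contribution to $\Sigma_\cN$ is thus
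\begin{equation}\label{eq:model}
\prod_{p_i\in A}x_i\cdot\cG^A_*\Big(f(\bE_{A^c})\prod_vR_v\Big).
\end{equation}
Here $\cG^A$ is the gluing map to $\M_{h,m+k}$, with its domain divided by automorphisms, and the variables of $R_v$ are $z_i$ at $p_i\in A$ and $-\psi_\star$ at a node.

When $A$ is the whole stable curve, \eqref{eq:model} is $x_1\cdots x_mR_{h,m,k}$. Any other $A$ misses some $p_i$, and then \eqref{eq:model} does not involve $x_i$. By the definition of $R_{h,m,k}$, no term of $\gamma_\cN$ is divisible by $x_1\cdots x_m$. Hence $\gamma_\cN=0$.

\emph{Step 2: a degeneration.} Now let $d(X)=d$, and let $Y\subset X$ be the locus where the maximum is attained. By (C2) and (C3), $Y$ is closed, and near $x\in Y$ it is cut out by the smoothing parameters $q_e$ of the boundary nodes of $Z_x$. Hence $Y$ is smooth, with normal bundle $N$ given \'etale locally by $\bigoplus_eT_e\otimes T_e'$. Write $\cC|_Y=Z\cup W$ for the black and white parts.

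Let $s:\cD\to\mathbb A^1$ be the deformation of $X$ to the normal cone of $Y$, with its usual $\Gm$-action. Its zero fiber is $N$, the complement of $N$ is $X\times\Gm$, and locally $q_e=sy_e$. Pull $\cC$ back to $\cD$ and blow up $Z\times_YN$. The center is Cartier except at the boundary nodes. There the family is $\xi\zeta=sy_e$, with $\xi$ the coordinate on the black branch, and the center has ideal $(\zeta,s)$. The two charts of the blow-up are
\[
\xi\theta=y_e\quad(\zeta=s\theta)\qquad\text{and}\qquad\zeta\theta'=s\quad(\xi=y_e\theta').
\]
We obtain an equivariant nodal family that is unchanged where $s\neq0$. Over $N$, the charts show that it is the blow-up of $Z\times_YN$ along the ideals $(\xi,y_e)$, glued to $W$ along the sections $\theta'=0$. In other words, it consists of one model family for each connected component of $Z$, with $W$ attached at the framed points.

Over $N$, use the colorings of the models and color $W$ white. Over $s\neq0$, keep the original coloring. Only (C2) needs checking, and only for a specialization from $s\neq0$ to $s=0$. The nodes $\zeta\theta'=s$ are smoothed in such a family. So if the limit of a component contains a white component of a model, it also contains a component of $W$. The limit contains a component of $W$ exactly when the original component is white, which proves (C2).

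\emph{Step 3: the special fiber.} Pass to a finite \'etale cover of a component of $Y$ on which the boundary nodes are labeled. Pullback to this cover is injective on Chow groups. By versality, $Y\to\prod\M_v$ is smooth. Together with the line bundles $T'_e$, twisted by the scaling character, this map gives a smooth morphism
\[
p:[N/\Gm]\longrightarrow\prod_v[\cN_v/T_v].
\]
Near its black locus, the family over $N$ is pulled back from the models. It is therefore versal over $N$, and it follows that it is versal over all of $\cD$.

By Lemma~\ref{lem:contraction}, $Q_N=p^*\bigoplus_vQ_{\cN_v}$. Computing on the pullback of $\prod\widetilde\cN_v$ gives
\[
\hat f_N/f(\bE)=p^*\prod_v\big(\hat f_{\cN_v}/f(\bE_v)\big).
\]
The same formula holds for $\Sigma$. Indeed, a selection over $N$ is just a selection in each model, and the splitting of the Hodge bundle gives $\Sigma/f(\bE)=\cG_*\prod(R_v/f(\bE_v))$, with the product taken over the connected components of the selection. Since $d(\cN_v)\leq d$, Step 1 and the induction hypothesis imply that $\gamma_N=0$ equivariantly.

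\emph{Step 4: conclusion.} On $\cD$, the degree of $\omega^{\log}$ on the black subcurve is less than $d$ away from the locus $\iota:Y\times\mathbb A^1\hookrightarrow\cD$ where all $y_e$ vanish. By induction and excision, $\gamma_\cD=\iota_*\beta$ for some
\[
\beta\in A^*_{\Gm}(Y\times\mathbb A^1)=A^*(Y)[u].
\]
By Lemma~\ref{lem:restriction} and Step 3, $\gamma_\cD|_N=0$. Restricting further to $Y\times\{0\}$ gives $\beta\cdot e(N)=0$. The group $\Gm$ scales $N$, so on each component of $Y$ the equivariant Euler class $e(N)$ is monic in $u$, up to sign. Hence $\beta=0$ and $\gamma_\cD=0$. Restricting to $A^*_{\Gm}(X\times\Gm)=A^*(X)$ gives $\gamma_X=0$.
\end{proof}

\begin{remark}\label{rmk:ps}
Over $\cN_{1,1,0}$, the contracted curves are integral of genus one, so $\widehat\bE$ is the cotangent line at the framed point. Thus $\hat f_\cN=f(z)$ and
\[
R_{1,1,0}(z)=\frac{f(z)-f(\psi_1)}{z-\psi_1}.
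\]
For the pseudostable assignment, $\mathsf G(\cZ)$ consists of the graphs of the maps $\cG^i$. Taking $f=1+x$ gives \eqref{eq:ps}.
\end{remark}

\section{Computing $\cZ$-stable Hodge integrals}

We now compute the integrals $r_{h,m,k}=\int_{\M_{h,m+k}}R_{h,m,k}$. They vanish for $h=0$, so assume that $h\geq1$. Unless otherwise indicated, $\cN=\cN_{h,m,0}$. Set
\[
V_{h,m}(z)=\int_{\M_{h,m}}\frac{\hat f_\cN}{\prod_i(z_i-\psi_i)},\qquad\text{so that}\qquad r_{h,m,0}=[V_{h,m}]_+.
\]

\subsection{Numerical semigroups}

Consider reduced connected complete curves of genus $h$ with $m$ distinct smooth points and a nonzero tangent vector at each, such that every irreducible component contains one of the points. They form an algebraic stack, locally of finite type \cite[Appendix~B]{Smyth}. Let $\cU$ be the reduced closure of the locus of smooth curves. Theorem~\ref{thm:bundles} gives a $T$-equivariant birational morphism $\tau:\widetilde\cN\to\cU$ with $\tau^*\bE=\widehat\bE$.

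For a tuple $\bS$ of numerical semigroups of total genus $h$, let $C_\bS$ be the completion, by $m$ smooth points at infinity, of the spectrum of
\[
\mathrm{span}\{1,\ \theta_i^a:0\neq a\in S_i\}\subseteq\textstyle\prod_i\mathbb C[\theta_i].
\]
The coordinates $1/\theta_i$ provide the tangent vectors.

\begin{lemma}\label{lem:U}
The stack $\cU$ is a separated algebraic space of finite type, and $\tau$ is proper. The $T$-fixed points of $\cU$ are the smoothable curves $C_\bS$. The weights of $\bE$ at $C_\bS$ are the $az_i$ with $a\in G(S_i)$.
\end{lemma}

\begin{proof}
Let $\widehat\cC$ be a family in $\cU$ over the spectrum $\Delta$ of a discrete valuation ring, with smooth generic fiber. We claim that it lifts to $\widetilde\cN$ after a finite extension. The surface $\widehat\cC$ is normal and projective over $\Delta$. By stable reduction for maps, the identity of the generic fiber extends to a pointed stable map $\phi:\cC\to\widehat\cC$.

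Since $\widehat\cC$ is regular at a marked point, $R^1\phi_*\cO$ vanishes there. A curve contracted to that point would have genus zero, one boundary node, and one marking, contrary to stability. So $\phi$ is an isomorphism near the markings, and it contracts exactly the unmarked components. Thus $\cC$ defines a map $\Delta\to\cN$, which lifts to $\widetilde\cN$. The family given by $\tau$ is a normal contraction of the same curves, so it equals $\widehat\cC$. This proves the claim.

It follows that $\tau$ is surjective, so $\cU$ has finite type. Since $\widetilde\cN$ is separated, the claim also verifies the valuative criteria for $\cU$ to be separated and for $\tau$ to be proper. (It suffices to test these with the generic point in a dense open substack.) Stabilizers are proper and affine, hence finite. An automorphism of finite order that fixes a tangent vector on every component is trivial, so $\cU$ is an algebraic space.

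At a fixed point, a torus acts on the curve with linearly independent tangent weights at the markings. Each component is then normalized by $\mathbb P^1$, whose two fixed points have opposite weights. Exactly one of them is marked, and only the other can lie over a singularity. By connectedness, all of these unmarked fixed points have the same image. The affine coordinate ring is thus a graded subalgebra of $\mathbb C\oplus\bigoplus_i\theta_i\mathbb C[\theta_i]$, and the curve is some $C_\bS$. Conversely, each $C_\bS$ is fixed. Finally, $H^1(C_\bS,\cO)$ has a basis given by the missing monomials $\theta_i^a$, which have weights $-az_i$.
\end{proof}

We use the localization theorem: pushforward from the fixed locus is an isomorphism on equivariant Chow groups after inverting the nonzero linear forms in $z$ (see \cite{EG2}, and \cite{Kresch,AKLPR} for stacks). The \emph{equivariant multiplicities} $\epsilon_\bS(z)\in\Q(z_1,\dots,z_m)$ are defined by
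\[
[\cU]=\sum_\bS\epsilon_\bS(z)[C_\bS],
\]
with $\epsilon_\bS=0$ if $C_\bS$ is not smoothable. They are homogeneous of degree $-\dim\cU=3-3h-2m$. At a smooth point of $\cU$, the multiplicity is the reciprocal of the product of the tangent weights. When $m=1$, we write $\epsilon_S(z)=e_Sz^{1-3h}$ with $e_S\in\Q$.

\begin{theorem}\label{thm:integrals}
For every extremal assignment $\cZ$ and every polynomial $P$ in the $\psi$ classes of Subsection~\ref{sec:psi},
\[
\int_{\M_{g,n}(\cZ)}f(\bE)P(\psi)=\sum_{\Gamma\in\mathsf G(\cZ)}\frac1{|\Aut\,\Gamma|}\int_{\prod_w\M_w}P(\psi)\prod_wf(\bE_w)\prod_{v\in\cZ(\Gamma)}r_v(-\psi_{\star v}),
\]
where $w$ runs over the unassigned vertices. We have $r_{0,m,k}=0$, and for $h\geq1$,
\begin{equation}\label{eq:V}
r_{h,m,k}=\Big[\Big(\sum_iz_i^{-1}\Big)^kV_{h,m}\Big]_+,\qquad V_{h,m}=\sum_\bS\epsilon_\bS(z)\prod_{i=1}^m\prod_{a\in G(S_i)}f(az_i).
\end{equation}
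\end{theorem}

\begin{proof}
The first formula follows from \eqref{eq:projection} and Theorem~\ref{thm:main}.

The fixed locus of $\widetilde\cN$ lies over the zero section of $\cN$, so it is proper. It is the disjoint union of the loci $\Phi_\bS$ that map to the points $C_\bS$. By localization, $[\widetilde\cN]$ is the pushforward of a sum of localized classes $\eta_\bS$ on the $\Phi_\bS$. Applying $\tau_*$ shows that $\int\eta_\bS=\epsilon_\bS$. Capping with $f(\widehat\bE)$ and applying $\rho_*$ gives, by Lemma~\ref{lem:U},
\begin{equation}\label{eq:localized}
\frac{\hat f_\cN}{x_1\cdots x_m}=\sum_\bS\rho_*(\eta_\bS)\prod_i\prod_{a\in G(S_i)}f(az_i)
\end{equation}
on $\M_{h,m}$. Integrating gives the formula for $V_{h,m}$.

Forgetting the last marking identifies $\cN_{h,m,k+1}$ with the complement of the framed sections in the curve over $\cN_{h,m,k}$. The forgetful map is flat and equivariant. The two families differ by the contraction of black rational components, which changes neither $\bE$ nor $Q=\varinjlim R^1\pi_*\cO(jD)$. So $\hat f$ pulls back to $\hat f$. On the zero sections we have the usual forgetful map, and the string equation produces one factor of $\sum_iz_i^{-1}$ for each of the $k$ markings.
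\end{proof}

\subsection{Linear, quadratic, and cubic Hodge integrals}

Products of at most $\ell$ lambda classes are the coefficients of $f(\bE)$ for $f(x)=\prod_{j=1}^\ell(1-x/u_j)$. For this $f$, Equation~\eqref{eq:V} gives
\begin{equation}\label{eq:degree}
\deg_zr_{h,m,k}\leq(\ell-3)h+3-2m-k.
\end{equation}

\begin{proposition}\label{prop:linear}
Let $\cZ$ be any extremal assignment. Linear Hodge integrals on $\M_{g,n}(\cZ)$ equal those on $\M_{g,n}$. Quadratic Hodge integrals equal the pseudostable ones if $\cZ$ assigns an unmarked elliptic tail, and the stable ones otherwise.
\end{proposition}

\begin{proof}
For $\ell=1$, the bound \eqref{eq:degree} is negative whenever $h,m\geq1$. For $\ell=2$, it is negative unless $(h,m,k)=(1,1,0)$. By axiom (3), either all unmarked elliptic tails are assigned or none are. In the first case, axiom (1) shows that the surviving graphs are exactly those of the pseudostable assignment.
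\end{proof}

For $\ell=3$, the bound is independent of $h$, and tails of all genera come into play. We use Mumford's relation $\Lambda^\vee(1)\Lambda^\vee(-1)=(-1)^g$ and the formula of Faber and Pandharipande \cite[Theorem~2]{FP}:
\begin{equation}\label{eq:FP}
1+\sum_{g\geq1}t^{2g}\sum_{i=0}^gc^i\int_{\M_{g,1}}\psi_1^{2g-2+i}\lambda_{g-i}=\Big(\frac{t/2}{\sin(t/2)}\Big)^{c+1}.
\end{equation}

\begin{theorem}\label{thm:cubic}
Let $\ell=3$ and $\sigma=u_1+u_2+u_3$. All vertex terms $r_{h,m,k}$ vanish except
\[
r_{h,1,0}=\frac{\alpha_hz-\beta_h\sigma}{(u_1u_2u_3)^h}\qquad\text{and}\qquad r_{h,1,1}=\frac{\alpha_h}{(u_1u_2u_3)^h}\qquad(h\geq1),
\]
where
\[
\alpha=1+\sum_{h\geq1}\alpha_hy^{2h}=\frac{y/2}{\arcsin(y/2)}\qquad\text{and}\qquad\beta=\sum_{h\geq1}\beta_hy^{2h}=\alpha\log\alpha.
\]
If $n\geq3$ and, in every genus, $\cZ$ assigns all unmarked tails and no marked components, then \eqref{eq:GV} holds.
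\end{theorem}

\begin{proof}
By \eqref{eq:V} and \eqref{eq:degree}, the vertex terms have the stated form, with
\begin{equation}\label{eq:alphabeta}
\alpha_h=(-1)^h\sum_Se_S\prod_{a\in G(S)}a^3,\qquad\beta_h=(-1)^h\sum_Se_S\Big(\prod_{a\in G(S)}a^3\Big)\sum_{a\in G(S)}\frac1a.
\end{equation}
We must identify the generating series $\alpha$ and $\beta$ of these numbers.

Write $\Omega=\Lambda^\vee(u_1)\Lambda^\vee(u_2)\Lambda^\vee(u_3)=(u_1u_2u_3)^gf(\bE)$, and weight genus $g$ by $y^{2g}(u_1u_2u_3)^g$. Summed over its genus, an unmarked tail contributes the insertion $-(\alpha-1)\psi_\star-\beta\sigma$. The dilaton and string equations give, for $2g-2+n>0$,
\begin{equation}\label{eq:dilaton}
\sum_{j\geq0}\frac1{j!}\int_{\M_{g,n+j}}\frac{\Omega\prod_{i=1}^j\big((1-\alpha)\psi_{n+i}-\beta\sigma\big)}{\prod_{i=1}^n(1-w_i\psi_i)}
=\frac{e^{-\beta\sigma\sum w_i/\alpha}}{\alpha^{2g-2+n}}\int_{\M_{g,n}}\frac{\Omega}{\prod_i(1-w_i\psi_i)}.
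\end{equation}

Now apply Theorem~\ref{thm:main} to the models $\cN_{h,1,0}$ themselves, divide by $x_1$, and integrate. In \eqref{eq:model}, a contributing $A$ is either the whole stable curve or a union of tails attached to a vertex carrying $p_1$. With $t=y/\alpha$, we obtain
\begin{equation}\label{eq:onepoint}
z+\sum_{h\geq1}y^{2h}(u_1u_2u_3)^hV_{h,1}=\alpha e^{-\beta\sigma/(\alpha z)}\bigg(z+\sum_{g\geq1}t^{2g}\int_{\M_{g,1}}\frac{\Omega}{z-\psi_1}\bigg).
\end{equation}
The terms with $g\geq1$ come from \eqref{eq:dilaton}. The remaining term $\alpha ze^{-\beta\sigma/(\alpha z)}$ is the sum of the added $z$, the whole-curve contribution $(\alpha-1)z-\beta\sigma$, and the contribution $\sum_{j\geq2}(-\beta\sigma)^j(\alpha z)^{1-j}/j!$ of central vertices of genus zero.

Set $z=1$ and $(u_1,u_2,u_3)=(1,-1,-c)$. Then $f(1)=0$. Since $1$ is a gap of every semigroup of positive genus, all $V_{h,1}$ vanish by \eqref{eq:V}. By Mumford's relation and \eqref{eq:FP}, Equation~\eqref{eq:onepoint} becomes
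\[
1=\alpha e^{c\beta/\alpha}\Big(\frac{t/2}{\sin(t/2)}\Big)^{c+1}.
\]
Taking logarithms and comparing coefficients in $c$, we find that $\alpha=\sin(t/2)/(t/2)$ and $\beta=\alpha\log\alpha$. In particular, $y=\alpha t=2\sin(t/2)$, which gives the formula for $\alpha$.

Under the hypotheses of the last assertion, the contributing graphs in Theorem~\ref{thm:integrals} consist of one marked vertex with any number of unmarked tails. Multiplying \eqref{eq:dilaton} by $y^{2g-2+n}$ and summing over $g$ gives \eqref{eq:GV}.
\end{proof}

\subsection{Singularities of small genus}

We return to arbitrary $f$. Since \eqref{eq:V} implies that $r_{h,m,k}=[(\sum z_i^{-1})^kr_{h,m,0}]_+$, it is enough to treat $k=0$. Let $\mathsf h_j$ be the complete homogeneous symmetric polynomial of degree $j$.

\begin{proposition}\label{prop:genusone}
For all $m\geq1$,
\[
r_{1,m,0}=\frac{(-1)^{m-1}(m-1)!}{24}\sum_{j\geq2m}f_j\,\mathsf h_{j-2m}(z_1,\dots,z_m).
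\]
\end{proposition}

\begin{proof}
Since $\widehat\bE$ has rank one, it suffices to take $f=1/(1-ux)$. Put $w_i=1/z_i$ and $\kappa_m=(-1)^{m-1}(m-1)!$. The claim is that
\[
r_{1,m,0}=\frac{w_1\cdots w_m}{24}\cdot\frac{\kappa_mu^{2m}}{\prod_i(w_i-u)}.
\]
For $m=1$, this follows from Remark~\ref{rmk:ps}. Let $m\geq2$, and argue by induction.

A nonempty $A$ contributing to \eqref{eq:model} is connected of genus one. It determines a set partition $\Pi$ of $\{1,\dots,m\}$, whose singletons are the points on $A$ and whose other blocks are the points on rational tails. Write $w_J=\sum_{i\in J}w_i$. The formula $\int_{\M_{0,j}}\prod(1-a_i\psi_i)^{-1}=(\sum a_i)^{j-3}$ and the induction hypothesis give
\[
V_{1,m}=\int_{\M_{1,m}}\frac{1+u\lambda_1}{\prod_i(z_i-\psi_i)}+r_{1,m,0}+\frac{w_1\cdots w_m}{24}\sum_{|\Pi|<m}\kappa_{|\Pi|}u^{2|\Pi|}\prod_{J\in\Pi}(w_J-u)^{|J|-2}.
\]
By \eqref{eq:V}, the left side is a $\Q(z)$-linear combination of the functions $1/(w_i-u)$. Hence $r_{1,m,0}\prod_i(w_i-u)$ is a polynomial in $u$ of degree at most $2m$. It is divisible by $u^{2m}$, because the coefficient of $u^j$ in $V_{1,m}$ has degree $j-2m$ in $z$. The claim therefore holds with some $\kappa\in\Q(z)$ in place of $\kappa_m$.

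Comparing coefficients of $u^m$ at $u=\infty$ gives $\kappa+\sum_{|\Pi|<m}\kappa_{|\Pi|}=0$. The sum of $\kappa_{|\Pi|}$ over all partitions is the coefficient of $x^m/m!$ in $\log(1+(e^x-1))$, which is zero. So $\kappa=\kappa_m$.
\end{proof}

\begin{proposition}\label{prop:table}
We have $r_{h,1,0}=\big[z^{1-3h}\sum_Se_S\prod_{a\in G(S)}f(az)\big]_+$, with the following values for $h\leq3$:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|cc|cccc}
G(S)&\{1\}&\{1,2\}&\{1,3\}&\{1,2,3\}&\{1,2,4\}&\{1,2,5\}&\{1,3,5\}\\\hline
e_S&\frac1{24}&\frac1{720}&-\frac1{1920}&\frac{11}{241920}&-\frac1{22680}&\frac1{103680}&\frac1{967680}
\end{array}
\]
\end{proposition}

\begin{proof}
For linear $f$, all $r_v$ vanish, so \eqref{eq:model} gives $V_{h,1}=\int_{\M_{h,1}}f(\bE)/(z-\psi_1)$. Thus $\sum_Se_S\prod_{a\in G(S)}(c+a)$ is the coefficient of $t^{2h}$ in \eqref{eq:FP}. For $h=1,2,3$, these coefficients are
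\[
\frac{c+1}{24},\qquad\frac{(c+1)(5c+7)}{5760},\qquad\frac{(c+1)(35c^2+112c+93)}{2903040}.
\]
This determines the $e_S$ for $h\leq2$, and for $h=3$ up to adding a multiple of $(1,-2,1,0)$. Since $6^3-2\cdot8^3+10^3\neq0$, that multiple is fixed by \eqref{eq:alphabeta} and the value $\alpha_3=-367/967680$.
\end{proof}

\begin{remark}
The table admits two checks. It gives $\beta_2=-1/480$ and $\beta_3=-709/2903040$, in agreement with $\beta=\alpha\log\alpha$. Also, $\cU$ is smooth at the plane singularities with semigroups $\langle2,5\rangle$, $\langle3,4\rangle$, and $\langle2,7\rangle$. The tangent weights there are
\[
(4,6,8,10,-1),\qquad(2,5,6,8,9,12,-1,-2),\qquad(4,6,8,10,12,14,-1,-3),
\]
and their products are the reciprocals of the corresponding entries.
\end{remark}

\subsection{Non-tautological Hodge classes}

The classes in \eqref{eq:localized} detect loci of Weierstrass points. We combine this observation with two known facts. First, the pullback of a tautological class along a gluing map is a sum of products of tautological classes \cite[Appendix~A]{GP}. Second, the class of the bielliptic locus in $\cM_{12}$, which is irreducible of dimension $22$, is not tautological \cite{vanZelm}.

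\begin{theorem}\label{thm:nontaut}
Let $\cZ$ be the assignment of unmarked tails. For all sufficiently large $n$, there is a monomial $F$ in the $\lambda$ classes such that $\rho_*\tau^*F\in A^*(\M_{12,n})$ is not tautological.
\end{theorem}

\begin{proof}
Restrict $\cN=\cN_{12,1,0}$ to $\cM_{12,1}$. Let $S=\langle4,6,23,25\rangle$, which has genus $12$, and put $G=G(S)$. Consider
\[
\Theta=(z-\psi_1)\rho_*\eta_S\in A^*(\cM_{12,1})[z^{\pm1}].
\]
This is the contribution of $\Phi_S$ to the localized class of the divisor $\{t=0\}\subset\widetilde\cN$, where $t=t_1$.

We first reduce the theorem to showing that $\Theta$ has a non-tautological coefficient. Distinct gap sets have distinct tuples of elementary symmetric functions. So there is a homogeneous polynomial in $z$ and the $\lambda$ classes that vanishes on the weights of every semigroup of genus $12$ except $S$. Let $F$ range over the finitely many monomials in the $\lambda$ classes that occur in it, and let $\widehat F_\cN(z)=\rho_*F(\widehat\bE)$. By \eqref{eq:localized}, $\Theta$ is a $\Q[z^{\pm1}]$-linear combination of the $\widehat F_\cN$.

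By Result~\ref{res:A}, the pullback of $\rho_*\tau^*f(\bE)$ to $\cM_{12,1}\times\M_{0,n+1}$ is
\[
f(\bE)+(z-\psi_1)R_{12,1,0}(z)
\]
evaluated at $z=-\psi_\star$. By \eqref{eq:model}, the displayed class is $\hat f_\cN$. Suppose that $n-2\geq\deg F$ and that $\rho_*\tau^*F$ is tautological, for each of our monomials $F$. Multiplying by powers of $\psi_\star$ and integrating over $\M_{0,n+1}$ shows that all coefficients of each $\widehat F_\cN$, and hence of $\Theta$, are tautological. This completes the reduction.

We next describe $\widetilde\cN$ near $\Phi_S$. Locally on $\cM_{12,1}$, choose a coordinate $\xi$ at the marking, and let $v_a$ be the section of $\bE^\vee$ defined by the principal part $\xi^{-a}$. An integer $a$ is a Weierstrass gap exactly where $v_a$ is independent of $v_1,\dots,v_{a-1}$, and $v_1,\dots,v_{23}$ generate $\bE^\vee$. Since $\xi/t$ is a coordinate at the framed point, the kernel of $\bE^\vee\to Q$ is generated by the $t^av_a$ with $a\leq23$. The blow-up is covered by the charts on which twelve of these sections form a basis of $\widehat\bE^\vee$. Comparing weights, we see that $\Phi_S$ is the fixed locus of the chart with basis $\{t^bv_b\}_{b\in G}$. This chart is the spectrum of $\cO[t,\mu_{ab}]$, where
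\[
v_a=\sum_{b\in G}\mu_{ab}t^{b-a}v_b.
\]

For $a\leq j$, the regular sections $v_a-\sum_{b>j}\mu_{ab}t^{b-a}v_b$ span a space of dimension at most $|G\cap[1,j]|$ generically, and therefore everywhere. They equal $v_a$ when $t=0$. So at any $(C,p)\in\rho(\Phi_S)$, the first three positive nongaps are at most $4$, $6$, and $8$.

If $2$ is a nongap, then $(C,p)$ lies in the locus $H$ of hyperelliptic Weierstrass points. Suppose that it is not. If $3$ were a nongap, then so would be one of $4,5,7,8$, and the genus would be at most $7$. If $4$ and $5$ were nongaps, the genus would be at most $6$. Hence the first two nongaps are $4$ and $6$. The map given by $|6p|$ then has degree at most two, and it is not birational because a plane sextic has genus at most $10$. So it is a double cover of a cubic, ramified at $p$, and the cubic is smooth because $2$ is a gap. We conclude that $\Theta$ is supported on $H\cup B$, where $B$ is the locus of ramification points of bielliptic covers.

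The locus $B$ has pure dimension $22$. For a bielliptic cover with direct image $\cO\oplus L^{-1}$, we have $\deg L=11$. By Riemann--Roch, the semigroup at a ramification point over $\bar p$ is $S$ unless $L\cong\cO(11\bar p)$. Moving another branch point changes $L$, so the semigroup is $S$ at the generic point of each component of $B$.

Near such a point, $\{v_b\}_{b\in G}$ is a basis of $\bE^\vee$, and we can write $v_a=\sum_b\nu_{ab}v_b$ with regular coefficients. The $\nu_{ab}$ with $a<b$ vanish exactly where the semigroup is $S$, that is, along $B$. Our chart is
\[
\mathrm{Spec}\ \cO[\,t,\ t^{a-b}\nu_{ab}:a<b\,].
\]
The quotient of this ring by $t$ is nonpositively graded, with degree-zero part $\cO/(\nu_{ab}:a<b)$. Thus, generically along $B$, the divisor $\{t=0\}$ is a cone of relative dimension $12$ over a thickening of $B$, and all of its weights have the same sign. Homogeneous Noether normalization gives a finite equivariant map from its generic fiber onto a twelve-dimensional affine space. Its localized class is therefore, generically, a positive multiple of $z^{-12}$.

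Finally, $A_{22}(H)=0$, because the coarse space of $H$ is a finite quotient of $\cM_{0,26}$, which is open in $\mathbb A^{23}$. So the $22$-dimensional part of $\Theta$ is $z^{-12}$ times a positive combination of the components of $B$. This combination pushes forward to a positive multiple of the bielliptic locus in $\cM_{12}$, and so it is not tautological.
\end{proof}

\end{document}
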